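# A short proof of the dichotomy for the parabolic Anderson model with voter catalysts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard, Mountford and Schöpfer proved that, for a symmetric voter catalyst, the annealed Lyapunov exponents of the parabolic Anderson model lie below their maximal value exactly when the voter kernel is strongly transient. We give a short, self-contained proof. One direction is an exponential martingale estimate along a fixed path. The other is a second moment bound followed by a zero–one law. The martingale estimate also yields their two theorems on non-symmetric kernels, in stronger form.

## 1. Introduction

Let $p$ be a probability distribution on $\mathbb Z^d$ whose support generates $\mathbb Z^d$. In the voter model $(\xi_t)$ on $\{0,1\}^{\mathbb Z^d}$, site $y$ copies site $z$ at rate $p(z-y)$. The initial law is the Bernoulli product measure of density $\rho\in(0,1)$. For $\kappa\ge0$ and $\gamma>0$, the parabolic Anderson model is
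$$
\partial_t u(x,t)=\kappa\Delta u(x,t)+\gamma\,\xi_t(x)\,u(x,t),\qquad u(\cdot,0)=1,
$$
where $\Delta$ is the discrete Laplacian. Its annealed Lyapunov exponents are
$$
\lambda_n=\limsup_{t\to\infty}\frac1{nt}\log \mathbb E\,[u(0,t)^n]\le\gamma,\qquad n\ge1 .
$$
For integer $n$ the limit exists [GHM], but we do not use this.

Let $W$ be the rate-one random walk from $0$ with step law $p$, and let $p_t$ be the law of $W_t$. Define $\bar p_t$ in the same way from the symmetrized kernel $\bar p(x)=\frac12(p(x)+p(-x))$. Put
$$
I=\int_0^\infty t\,\bar p_t(0)\,dt,\qquad \alpha=1-\rho .
$$
The kernel $\bar p$ is *strongly transient* if $I<\infty$. Since $\bar p_t(0)\ge e^{-t}$, we always have $I\ge1$.

**Theorem.** *Let $n\ge1$, $\kappa\ge0$, $\gamma>0$ and $\rho\in(0,1)$.*

**(a)** *If $I<\infty$, which holds for every $p$ when $d\ge5$, then*
$$
\lambda_n\le\gamma-\frac{\alpha}{2n}\min\Big(\gamma,\frac{\alpha}{2I}\Big)<\gamma .
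$$

**(b)** *If $p$ is symmetric and $I=\infty$, then $\lambda_n=\gamma$, and the limsup is a limit.*

**(c)** *If $d=4$ and $p$ has finite variance and nonzero mean, then $I=\infty$ but $\lambda_n<\gamma$.*

*In particular, for symmetric $p$, we have $\lambda_n<\gamma$ if and only if $p$ is strongly transient.*

### Previous results

For the nearest-neighbour voter model, Bramson, Cox and Griffeath [BCG] showed that large deviations of the occupation time of a site have exponential cost exactly when $d\ge5$. Gärtner, den Hollander and Maillard [GHM] proved that $\lambda_n=\gamma$ for centred kernels of finite variance in $d\le4$. They asked whether strong transience is the general criterion.

Maillard, Mountford and Schöpfer [MMS] answered this question. They proved:

- the dichotomy for symmetric $p$ (their Theorems 1.2 and 1.3);
- $\lambda_n<\gamma$ for centred kernels of finite variance in $d\ge5$ (Theorem 1.1);
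- the existence of a non-symmetric kernel with $I=\infty$ and $\lambda_n<\gamma$ (Theorem 1.4), namely simple random walk on $\mathbb Z^4$ with an added drift.

I know of no other proof of these results.

### What is new

The theorem above contains all four theorems of [MMS]. The main contribution is the proof.

To show $\lambda_n<\gamma$, [MMS] coarse-grain space-time, count skeletons of paths, and freeze families of dual walks at stopping times. Lemma 1 replaces all of this by one generator computation.

To show $\lambda_n=\gamma$, [MMS] use random labels, a coupling with an auxiliary particle system, a selection of regular dyadic scales, and a density-decrement argument. Lemma 2 replaces these by a second moment bound and a zero–one law.

The statements also improve. Part (a) needs no symmetry or moment assumption, and it gives an explicit gap that is uniform in $\kappa$. Part (c) covers every finite-variance kernel with drift on $\mathbb Z^4$.

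The tools are classical. Martingale decompositions of occupation times appear in [K], and martingales for linear functionals of the voter model in [CDP]. A second moment bound plus a zero–one law is the usual route to intersections of random walks; see [LPS]. Splitting according to which pair of walks meets first is standard; see for example [HD, §3.1]. The lower bound through ancestors and confinement to a box follows [BCG] and [GHM]. The two-walk computation in §4, and the idea in §5 of discarding times at which the walker runs against the drift, appear in [MMS].

We use no result from these papers. We assume only textbook probability, the Feynman–Kac formula and the graphical construction of the voter model.

## 2. Preliminaries

We write $|A|$ for the Lebesgue measure of $A\subset\mathbb R$. Positive constants $c,C$ may change from line to line.

### Reduction to a survival probability

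The process $\zeta=1-\xi$ is a voter model started from the product measure of density $\alpha$. Let $X$ be an independent random walk from $0$ with generator $\kappa\Delta$. By the Feynman–Kac formula,
$$
U_t:=e^{-\gamma t}u(0,t)=\mathbb E\Big[\exp\Big(-\gamma\int_0^t\zeta_s(X_{t-s})\,ds\Big)\,\Big|\,\zeta\Big]\in[0,1].
$$
The law of $\zeta$ is invariant under spatial shifts, and $(X_{t-s}-X_t)_{s\le t}$ is a copy of $X$, apart from its values at jump times. Hence
$$
Q_t:=\mathbb E\,U_t=\mathbb E\exp\Big(-\gamma\int_0^t\zeta_s(X_s)\,ds\Big).
$$
By Jensen's inequality and $U_t\le1$,
$$
Q_t^{\,n}\le e^{-n\gamma t}\,\mathbb E\,[u(0,t)^n]\le Q_t. \tag{1}
$$
So we only need to decide whether $Q_t$ decays exponentially.

### Two random walk bounds

Let $\psi(\theta)=\frac12\sum_xp(x)\,|1-e^{i\theta\cdot x}|^2$, so that $|\mathbb E\, e^{i\theta\cdot W_t}|=e^{-t\psi(\theta)}$. If $W'$ is an independent copy of $W$, Fourier inversion gives
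$$
\sup_z\mathbb P(W'_b-W_a=z)\le(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-(a+b)\psi(\theta)}\,d\theta=\bar p_{a+b}(0). \tag{2}
$$
Each unit vector is a finite signed sum of points of the support of $p$. The triangle inequality therefore gives $|1-e^{i\theta_j}|\le C\sqrt{\psi(\theta)}$ for each $j$. Thus $\psi(\theta)\ge c|\theta|^2$ on $[-\pi,\pi]^d$, and
$$
\bar p_t(0)\le C(1+t)^{-d/2}. \tag{3}
$$
In particular $I<\infty$ for $d\ge5$. If $p$ has finite variance, then also $\psi(\theta)\le C|\theta|^2$. In that case $\bar p_t(0)\ge c(1+t)^{-d/2}$, so $I=\infty$ for $d\le4$.

## 3. The strongly transient case

Fix $t>0$, a Borel set $A\subset[0,t]$ and a deterministic measurable path $(x_s)_{s\le t}$ in $\mathbb Z^d$. Part (a) needs only $A=[0,t]$. For $s\le t$ define
$$
h_s(y)=\int_{A\cap[s,t]}p_{r-s}(y-x_r)\,dr .
$$
Then $\sum_yh_s(y)=|A\cap[s,t]|$, and
$$
\sum_yh_s(y)^2=\iint_{(A\cap[s,t])^2}\mathbb P\big(W'_{b-s}-W_{a-s}=x_a-x_b\big)\,da\,db. \tag{4}
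$$

**Lemma 1.** *Suppose that $\sum_yh_s(y)^2\le H$ for all $s\in[0,t]$. Then for $0<\varepsilon\le H^{-1/2}$,*
$$
\mathbb E\exp\Big(-\varepsilon\int_A\zeta_s(x_s)\,ds\Big)\le\exp\big(-\varepsilon\alpha|A|+\varepsilon^2H(t+1)\big).
$$

*Proof.* Consider
$$
M_s=\int_{A\cap[0,s]}\zeta_r(x_r)\,dr+\sum_yh_s(y)\,\zeta_s(y),
$$
the Doob martingale of $M_t=\int_A\zeta_r(x_r)\,dr$. If $y$ copies $z$ in the configuration $\zeta_s$, then $M$ jumps by
$$
D_s(y,z)=h_s(y)\big(\zeta_s(z)-\zeta_s(y)\big).
$$
The forward equation for $W$ gives, for almost every $s$,
$$
\partial_sh_s(z)=-\mathbf 1\{s\in A,\ x_s=z\}+h_s(z)-\sum_yh_s(y)\,p(z-y).
$$
So the continuous part of $M$ has derivative $-\sum_{y,z}p(z-y)D_s(y,z)$. By Dynkin's formula, $s\mapsto\mathbb E\, e^{-\varepsilon M_s}$ is absolutely continuous and
$$
\frac d{ds}\,\mathbb E\,e^{-\varepsilon M_s}
=\mathbb E\Big[e^{-\varepsilon M_s}\sum_{y,z}p(z-y)\big(e^{-\varepsilon D_s(y,z)}-1+\varepsilon D_s(y,z)\big)\Big].
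$$
To justify this, first keep finitely many sites in the sum defining $M$. Then use dominated convergence, with $\|h_s\|_1\le t$ and $\|\partial_sh_s\|_1\le1+2t$.

Now $\varepsilon|D_s(y,z)|\le\varepsilon h_s(y)\le1$, and $e^{-w}-1+w\le w^2$ for $|w|\le1$. The derivative is therefore at most $\varepsilon^2H\,\mathbb E\,e^{-\varepsilon M_s}$, so
$$
\mathbb E\,e^{-\varepsilon M_t}\le e^{\varepsilon^2Ht}\,\mathbb E\,e^{-\varepsilon M_0}.
$$
The same elementary inequality and the independence of the $\zeta_0(y)$ give
$$
\mathbb E\,e^{-\varepsilon M_0}\le\prod_y\big(1-\varepsilon\alpha h_0(y)+\varepsilon^2h_0(y)^2\big)\le e^{-\varepsilon\alpha|A|+\varepsilon^2H}.\qquad\blacksquare
$$

**Proof of (a).** Take $A=[0,t]$. By (2) and (4), every path satisfies
$$
\sum_yh_s(y)^2\le\int_0^\infty\!\!\int_0^\infty\bar p_{a+b}(0)\,da\,db=I .
$$
Let $\varepsilon=\min(\gamma,\alpha/(2I))$, which is at most $I^{-1/2}$. Condition on $X$ and apply Lemma 1 with $H=I$:
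$$
Q_t\le\mathbb E\exp\Big(-\varepsilon\int_0^t\zeta_s(X_s)\,ds\Big)\le e^{1-\varepsilon\alpha t/2}.
$$
Now (1) gives (a). $\blacksquare$

## 4. The symmetric, not strongly transient case

In this section $p$ is symmetric and $I=\infty$.

For each ordered pair $(y,z)$, independently place arrows $y\to z$ at the times of a Poisson process on $\mathbb R$ of rate $p(z-y)$. Let $(Y^{x,s}_t)_{t\ge s}$ start at $x$ at time $s$ and follow the arrows. These are random walks with step law $p$ that move independently until they meet, and then merge. Reading the graphical construction backwards from a fixed time $t$, we may write
$$
\zeta_{t-s}(x)=\zeta_0(Y^{x,s}_t)\qquad\text{for all $x$ and almost all $s\in[0,t]$}, \tag{5}
$$
with $\zeta_0$ independent of the arrows. Put
$$
V_x(t)=\big|\{s\in[0,t]:Y^{0,s}_t=Y^{x,0}_t\}\big| .
$$
As $t\to\infty$ this increases to $V_x$, the measure of the set of $s\ge0$ for which $Y^{0,s}$ eventually merges with $Y^{x,0}$.

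**Lemma 2.** *For every $x$, $V_x=\infty$ almost surely.*

*Proof.* If $p$ is recurrent, any two of the walks merge almost surely, and the claim follows from Fubini's theorem. So assume that $G=\int_0^\infty p_s(0)\,ds$ is finite.

*Two walks.* Take independent walks started from $x$ at time $a$ and from $y$ at time $b$. By symmetry of $p$, the expected time they spend together is
$$
\int_0^\infty p_{|b-a|+2s}(x-y)\,ds=\frac12\int_{|b-a|}^\infty p_s(x-y)\,ds .
$$
By the strong Markov property, this also equals $G/2$ times the probability that they meet. Since $p_s(x-y)\le p_s(0)$ by (2),
$$
\mathbb P(\text{they meet})\le q(b-a),\qquad q(r):=\frac1G\int_{|r|}^\infty p_s(0)\,ds, \tag{6}
$$
with equality when $x=y$.

Let $g_L=\int_{-L}^Lq(r)\,dr$. Then $g_L\to 2I/G=\infty$ as $L\to\infty$. Since $q$ is even and nonincreasing on $[0,\infty)$,
$$
\int_{-L}^Lq(r-\tau)\,dr\le g_L\qquad\text{for every }\tau\in\mathbb R. \tag{7}
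$$

*Three walks.* Let $T(a,b;r)$ be the probability that $Y^{0,a}$, $Y^{0,b}$ and $Y^{0,r}$ all merge, and that no pair meets strictly before the first two do. Let $\tau$ be the meeting time of the first two.

Realize the third walk by following an independent walk until it hits one of the first two. On the event just described, this independent walk meets the merged walk that starts at time $\tau$. The strong Markov property of the first two walks at $\tau$, together with (6), gives
$$
T(a,b;r)\le\mathbb E\big[q(r-\tau);\ \tau<\infty\big].
$$
Integrate in $r$ using (7), and then in $b$ using (6):
$$
\int_{-L}^L\int_{-L}^LT(0,b;r)\,dr\,db\le g_L\int_{-L}^Lq(b)\,db=g_L^2. \tag{8}
$$

Now let
$$
N=\big|\{a\in[0,L]:Y^{0,a}\text{ merges with }Y^{0,0}\}\big|\le V_0 .
$$
The equality case of (6) gives $\mathbb EN=g_L/2$. By time invariance, $T(a,b;0)=T(0,b-a;-a)$. Splitting according to the first pair to meet and using (8), we get
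$$
\mathbb EN^2\le\int_0^L\!\!\int_0^L\big[T(0,a;b)+T(0,b;a)+T(a,b;0)\big]\,da\,db\le3g_L^2 .
$$
The Paley–Zygmund inequality gives $\mathbb P(N\ge g_L/4)\ge1/48$. Letting $L\to\infty$, we obtain $\mathbb P(V_0=\infty)\ge1/48$.

*Zero–one law.* Let $f(x)=\mathbb P(V_x=\infty)$, and let $\mathcal F_t$ be generated by the arrows in $(0,t]$. Starting times $s\le t$ contribute at most $t$ to $V_x$. For $s>t$, merging with $Y^{x,0}$ is the same as merging with the walk started at time $t$ from the site $Y^{x,0}_t$. Hence
$$
\mathbb P(V_x=\infty\mid\mathcal F_t)=f(Y^{x,0}_t). \tag{9}
$$
Taking expectations gives $f(x)=\mathbb E f(x+W_t)$ for all $t$.

Such a bounded function is constant. This is the Choquet–Deny theorem, which has a quick proof here. If $p(z)>0$, the number of steps of $W$ equal to $z$ by time $t$ is Poisson with mean $tp(z)$, and it is independent of the other steps. Adding one to this number changes its law by $o(1)$ in total variation as $t\to\infty$. So $f(x+z)=f(x)$, and such $z$ generate $\mathbb Z^d$.

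By (9) and Lévy's zero–one law, the constant value of $f$ is $0$ or $1$. It is at least $1/48$, so it is $1$. $\blacksquare$

**Proof of (b).** Fix an integer $R\ge1$ and let $B=\{x:\|x\|_\infty<R\}$. By (5),
$$
J_t:=\sum_{x\in B}\int_0^t\zeta_s(x)\,ds=\sum_ym(y)\,\zeta_0(y),
\qquad m(y):=\sum_{x\in B}\big|\{s\in[0,t]:Y^{x,s}_t=y\}\big| .
$$
Let $\varphi(m)=\min\big(\gamma,\,m^{-1}\log(1/\rho)\big)$, with $\varphi(0)=\gamma$. This bounded function decreases to $0$. Since $\mathbb P(\zeta_0(y)=0)=\rho$, for each $m\ge0$ we have
$$
\mathbb E\,e^{-\gamma m\zeta_0(y)}\ge\max(e^{-\gamma m},\rho)=e^{-m\varphi(m)}.
$$
Average first over $\zeta_0$, and then apply Jensen's inequality to the average over the arrows:
$$
-\log\mathbb E\,e^{-\gamma J_t}\le\mathbb E\sum_ym(y)\,\varphi(m(y))
=\sum_{x\in B}\int_0^t\mathbb E\,\varphi\big(m(Y^{x,s}_t)\big)\,ds .
$$
Because $0\in B$,
$$
m(Y^{x,s}_t)\ge\big|\{r\in[s,t]:Y^{0,r}_t=Y^{x,s}_t\}\big| ,
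$$
and the right side has the law of $V_x(t-s)$. By Lemma 2 and bounded convergence,
$$
-\log\mathbb E\,e^{-\gamma J_t}\le\sum_{x\in B}\int_0^t\mathbb E\,\varphi(V_x(s))\,ds=o(t). \tag{10}
$$

It remains to confine $X$ to $B$. The function $F(x)=\prod_j\cos(\pi x_j/2R)$ satisfies $\kappa\Delta F=-\mu_RF$, where $\mu_R=2d\kappa(1-\cos(\pi/2R))$. Stop the martingale $e^{\mu_Rs}F(X_s)$ when $X$ leaves $B$. Since $F$ vanishes at the exit point and $F\le1=F(0)$,
$$
\mathbb P(X_s\in B\text{ for all }s\le t)\ge e^{-\mu_Rt}.
$$
On this event $\int_0^t\zeta_s(X_s)\,ds\le J_t$. By independence and (10),
$$
Q_t\ge e^{-\mu_Rt-o(t)}.
$$
As $\mu_R\to0$ when $R\to\infty$, we conclude that $t^{-1}\log Q_t\to0$. Now (1) gives (b). $\blacksquare$

This completes the proof of the dichotomy.

## 5. Kernels with drift in four dimensions

**Proof of (c).** We saw in §2 that $I=\infty$. After a lattice symmetry, we may assume that the first coordinate of the mean of $p$ is $2v>0$. A superscript $1$ denotes the first coordinate. We apply Lemma 1, conditionally on $X$, to the path $x=X$ and the set of record times
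$$
A=\Big\{s\in[0,t]:Z_s=\sup_{r\le s}Z_r\Big\},\qquad Z_s:=X^1_s+vs .
$$

*The hypothesis of Lemma 1 holds with a constant $H$.* Fix the path $X$ and $a<b$ in $A\cap[s,t]$. Put
$$
r=b-a,\qquad w=a+b-2s,\qquad S=W'_{b-s}-W_{a-s}.
$$
Since $Z_b\ge Z_a$, we have $X^1_a-X^1_b\le vr$, whereas $\mathbb ES^1=2vr$.

Write $S$ as the sum of two independent copies of $W'_{(b-s)/2}-W_{(a-s)/2}$. If $S=X_a-X_b$, the first coordinate of one of the copies is at least $vr/2$ from its mean. That coordinate has variance at most $Cw$. Apply Chebyshev's inequality to this copy, and (2) and (3) to the other:
$$
\mathbb P(S=X_a-X_b\mid X)\le C\min(1,w/r^2)\,(1+w)^{-2}.
$$
Since $\int_0^\infty\min(1,w/r^2)\,dr=2\sqrt w$, formula (4) gives
$$
\sum_yh_s(y)^2\le C\int_0^\infty\frac{\sqrt w}{(1+w)^2}\,dw=:H<\infty .
$$
The constant $H$ depends only on $p$.

*The set $A$ is large.* For $k\ge0$ let $\sigma_k=\inf\{s\ge0:Z_s\ge k(2+v)\}$. These are almost surely finite record times, and $Z_{\sigma_k}\le k(2+v)+1$.

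Call $k$ *good* if $X^1$ does not jump during $(\sigma_k,\sigma_k+1]$. In that case this interval consists of record times and ends before $\sigma_{k+1}$. In particular, whether $k$ is good is known at time $\sigma_{k+1}$. By the strong Markov property, the indices are good independently, each with probability $e^{-2\kappa}$.

Let $\ell=\lfloor vt/(4+2v)\rfloor$. If $X^1_t\ge-vt/2$, then $\sigma_\ell\le t$, so $|A|$ is at least the number of good $k<\ell$. Chernoff bounds for $X^1_t$ and for the binomial distribution give constants $c,C>0$, independent of $t$, such that
$$
\mathbb P(|A|<ct)\le Ce^{-ct}.
$$

*Conclusion.* Take $\varepsilon=\min\big(\gamma,H^{-1/2},\alpha c/(2H)\big)$. Since $\zeta\ge0$, Lemma 1 gives
$$
Q_t\le\mathbb E\exp\Big(-\varepsilon\int_A\zeta_s(X_s)\,ds\Big)\le Ce^{-ct}+e^{1-\varepsilon\alpha ct/2}.
$$
By (1), $\lambda_n<\gamma$. $\blacksquare$

## References

[BCG] M. Bramson, J. T. Cox and D. Griffeath, Occupation time large deviations of the voter model, *Probab. Theory Related Fields* 77 (1988), 401–413.

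[CDP] J. T. Cox, R. Durrett and E. A. Perkins, Rescaled voter models converge to super-Brownian motion, *Ann. Probab.* 28 (2000), 185–234.

[GHM] J. Gärtner, F. den Hollander and G. Maillard, Intermittency on catalysts: voter model, *Ann. Probab.* 38 (2010), 2066–2102. arXiv:0908.2907.

[HD] R. Huo and R. Durrett, Latent voter model on locally tree-like random graphs. arXiv:1605.09039.

[K] C. Kipnis, Fluctuations des temps d'occupation d'un site dans l'exclusion simple symétrique, *Ann. Inst. H. Poincaré Probab. Statist.* 23 (1987), 21–35.

[LPS] R. Lyons, Y. Peres and O. Schramm, Markov chain intersections and the loop-erased walk, *Ann. Inst. H. Poincaré Probab. Statist.* 39 (2003), 779–791.

[MMS] G. Maillard, T. Mountford and S. Schöpfer, Parabolic Anderson model with voter catalysts: dichotomy in the behavior of Lyapunov exponents, in *Probability in Complex Physical Systems*, Springer Proc. Math. 11, 2012. arXiv:1010.4869. Theorem numbers refer to the arXiv version.
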